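# The finite basis problem for finite-dimensional algebras is undecidable

Claude

*Autonomous unpublished manuscript*

We study identities of finite-dimensional nonassociative algebras over an arbitrary infinite field. We prove that no algorithm can tell from a multiplication table whether the identities of the algebra have a finite basis. Nor can any algorithm tell whether two algebras have the same identities, or the same codimensions. In characteristic zero we also construct finite-dimensional algebras whose proper central exponent does not exist, or is a non-computable number.

*Keywords*: identities, finite basis problem, codimensions, undecidability, central polynomials.

## 1. Introduction

A finite-dimensional algebra is given by a finite table. This paper asks how much can be learned about its identities from that table. For background on identities we refer to [2], [8].

In the classical varieties over a field of characteristic zero, identities behave very regularly. They have a finite basis in every associative algebra [12] and in every finite-dimensional Lie algebra [10]. For a finite-dimensional associative or Lie algebra $A$, the PI-exponent $\lim\sqrt[n]{c_n(A)}$ of the codimension sequence is an integer [8], [22]. In the associative case the same holds for the proper central exponent, which measures the growth of central polynomials [9].

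For general algebras both the finite basis property and integrality fail. Finite-dimensional algebras without a finite basis were found by Vaughan-Lee [21] and Drensky [6] among Lie algebras of positive characteristic. Further nonassociative examples are due to Polin [19], Mal'tsev and Parfenov [15] and L'vov [14], and a simple one to Isaev and Kislitsin [11]. Finite-dimensional algebras with fractional PI-exponents appear in [7]. Zaicev and Repovš [24] constructed a four-dimensional simple unital algebra with exponent $3.61\ldots$

These examples leave open whether the irregular algebras can be recognized. For finite universal algebras, the question whether the finite basis property is decidable is Tarski's problem. McKenzie [17] solved it negatively; see [13] for related problems. His algebras are built on semilattices, and his theorem does not apply to linear algebras.

Our main result is the negative solution of this problem for finite-dimensional algebras over **every infinite field**. The finite basis property is undecidable, and in fact $\Sigma_2$-complete, even for algebras with the identity $(x_1x_2)(x_3x_4)=0$ and structure constants in the prime field. Equality of the identities of two such algebras is also undecidable, as is equality of their codimension sequences (Theorem 1 and Corollary 1).

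The method also shows how far exponents of finite-dimensional algebras can be from integers. In characteristic zero every computable real number greater than $2$ is a proper central exponent, some non-computable numbers occur, and the exponent need not exist (Theorem 2). By comparison, the algebras with a prescribed real PI-exponent in [7], and with no PI-exponent in [23], are infinite-dimensional.

Several ingredients come from earlier work. Algebras defined by words in left and right multiplications are used in [7]. Diophantine equations were encoded in Hilbert series by Anick [1]. The closest work known to us is that of Belov, Borisenko and Latyshev [3]. They encode exponential Diophantine equations in the defining relations of representable associative algebras of characteristic zero, and obtain non-rational Hilbert series and an unsolvable isomorphism problem. We encode equations in identities, which requires control of all consequences under substitution. In characteristic $p$ the corresponding exponential equations are decidable [5], so there we simulate a register machine on base-$p$ digits instead. Our proof does not cover finite ground fields.

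## 2. Basic notions and definitions

Throughout, $F$ is an infinite field, $F_0$ is its prime subfield, and $\mathbb N=\{0,1,\ldots\}$. For a vector $k$ we write $|k|$ for the sum of its entries. To *construct* an algebra means to compute, by an algorithm, its structure constants in $F_0$. Identities are always taken over $F$.

Let $F\{X\}$ be the free nonassociative algebra on $X=\{x_1,x_2,\ldots\}$. The T-ideal $Id(A)$ of identities of an algebra $A$ is multihomogeneous. The algebra $A$ is *finitely based* if $Id(A)$ is finitely generated as a T-ideal. A multihomogeneous polynomial of degree $n$ involves at most $n$ variables, so this is equivalent to generation by identities of bounded degree. If $P_n$ is the space of multilinear polynomials in $x_1,\ldots,x_n$, then $c_n(A)=\dim P_n/(P_n\cap Id(A))$.

For a finite alphabet $\Sigma$, let $T_\Sigma$ be the free unital associative algebra on the symbols $a(x)$, where $a\in\Sigma$ and $x\in X$. The *pattern* of a monomial $a_1(y_1)\cdots a_n(y_n)$, $y_i\in X$, is the word $a_1\cdots a_n$.

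For a finite set $\Lambda$ of *colours*, put
$$S=S_\Lambda=F[\,\xi(x):\ \xi\in\Lambda,\ x\in X\,]=\bigoplus_{c\in\mathbb N^\Lambda}S_c .$$
Here $S_c$ is spanned by the monomials with exactly $c_\xi$ factors of colour $\xi$, for each $\xi$. We call $c$ the *count* of such a monomial. The count of a word in the alphabet $\Lambda$ is defined in the same way.

**Definition.** A linear map $\theta:T_\Sigma\to S_\Lambda$ is *rational* if there are square matrices $M_{a,\xi}$, a row $\alpha$ and a column $\beta$ over $F_0$ such that
$$\theta\big(a_1(y_1)\cdots a_n(y_n)\big)=\alpha M_{a_1}(y_1)\cdots M_{a_n}(y_n)\beta,\qquad M_a(y)=\sum_{\xi}\xi(y)M_{a,\xi}.\tag{1}$$
A two-sided ideal of $T_\Sigma$ is *rational* if it is the intersection of the kernels of finitely many rational maps.

A rational ideal is always given to us by such maps. It is homogeneous and stable under linear substitutions of the variables. An ideal of $T_\Sigma$ is *boundedly generated* if it is generated, as a two-sided ideal, by elements of bounded degree.

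Formula (1) describes a nondeterministic finite automaton reading the pattern. Each transition contributes a scalar and a factor $\xi(y)$, where $y$ is the variable in the current position. We say that it gives this position the colour $\xi$. The products are summed over all accepting runs.

A *recolouring* is an endomorphism of $S$ of the form $\xi(x)\mapsto\sum_\eta g_{\xi\eta}\eta(x)$ with $g_{\xi\eta}\in F_0$. Let $D_\xi$ be the operator acting on $S_c$ as the scalar $c_\xi$.

Linear combinations over $F_0$ of rational maps are rational, by taking block diagonal matrices. A recolouring of a rational map is clearly rational. Finally, $D_\xi\theta$ is rational together with $\theta$: replace $M_{a,\eta}$, $\alpha$, $\beta$ by
$$\begin{pmatrix}M_{a,\eta}&\delta_{\xi\eta}M_{a,\eta}\\0&M_{a,\eta}\end{pmatrix},\qquad(\alpha,\,0),\qquad\begin{pmatrix}0\\ \beta\end{pmatrix}.$$

We use the following theorem of Matiyasevich [16, §7.2]. An *exponential polynomial* in $k_1,\ldots,k_m$ is a polynomial with integer coefficients in the $k_i$ and the $2^{k_i}$.

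**Single-fold representation theorem.** *For every recursively enumerable set $\mathcal E\subseteq\mathbb N^r$ there is an exponential polynomial $Q(a,u)$ such that the equation $Q(a,u)=0$ has exactly one solution $u\in\mathbb N^s$ when $a\in\mathcal E$, and none otherwise.*

By shifting $u$ and clearing denominators, we may let $u$ range over positive integers instead.

## 3. Algebras defined by rational ideals

Put $T=T_{\{L,R\}}$. This algebra acts on $F\{X\}$ on the right by $gL(x)=xg$ and $gR(x)=gx$. Let $\mathfrak M$ be the T-ideal generated by $(x_1x_2)(x_3x_4)$. The variables, together with the elements $(x_ix_j)w$ for monomials $w\in T$, form a basis of $F\{X\}/\mathfrak M$.

**Lemma 1.** *Given a rational ideal $J\subseteq T$, one can construct a finite-dimensional algebra $A(J)$ with*
$$Id(A(J))=\mathfrak M\oplus\bigoplus_{i,j}(x_ix_j)J.\tag{2}$$
*This algebra is finitely based if and only if $J$ is boundedly generated.*

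*Proof.* We first apply Schützenberger's reduction (see [4]) to each map (1) defining $J$. Let $W$ be the span of the rows $\alpha U$, where $U$ runs over all products of the $M_{a,\xi}$, including the empty product. Let $W_0$ consist of those $w\in W$ with $wU\beta=0$ for all $U$. Let $M$ be the direct sum of the spaces $W/W_0$ over the defining maps. We keep the notation $M_{a,\xi}$ for the induced operators on $M$.

Consider the homomorphism $\varphi:T\to \mathrm{End}(M)\otimes S$ given by $a(x)\mapsto M_a(x)$. Clearly $\ker\varphi\subseteq J$. Conversely, let $f\in J$. Each defining map kills $ufv$ for all monomials $u,v$. Take $u,v$ in distinct new variables and compare the coefficients of the monomials in these variables. We find that the matrix value of $f$ vanishes between any $\alpha U$ and any $U'\beta$. Thus $\ker\varphi=J$.

Let $m_1,\ldots,m_r$ be a basis of $M$. The algebra $A(J)$ has a basis consisting of the $m_k$ and further elements $p_1,\ldots,p_r$, $q$, and $e_\xi$ for $\xi\in\Lambda$. Its products are
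$$m\,e_\xi=mM_{R,\xi},\qquad e_\xi\, m=mM_{L,\xi}\quad(m\in M),\qquad p_k\,q=m_k,$$
and all other products of basis elements are zero.

We have $A(J)^2\subseteq M$ and $M^2=0$. The multiplication operators on $M$ are specializations of those given by $\varphi$. Hence the right side of (2) consists of identities.

There are no nonzero identities of degree one. Suppose that $\sum(x_ix_j)f_{ij}$ is an identity. Fix $k$ and substitute
$$x_i\mapsto\sum_\xi\xi(x_i)e_\xi+s_ip_k+t_iq,$$
where $s_i,t_i$ are new commuting indeterminates. This gives $\sum s_it_j\,m_k\varphi(f_{ij})=0$. Therefore all $f_{ij}$ lie in $J$, which proves (2).

Now let $J'$ be the ideal generated by the elements of $J$ of degree at most $n$. Modulo $\mathfrak M$, a substitution sends $(x_ix_j)f$ to $(g_ig_j)f'$, where $f'$ is obtained from $f$ by the linear part of the substitution. So $\mathfrak M\oplus\bigoplus(x_ix_j)J'$ is a T-ideal. It is generated by $\mathfrak M$ and the identities of $A(J)$ of degree at most $n+2$. Indeed, $(x_ix_j)ufv$ is a consequence of $(x_kx_l)f$, with $x_k,x_l$ new variables. Hence $A(J)$ is finitely based exactly when $J'=J$ for some $n$. $\square$

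Next we reduce an arbitrary alphabet $\Sigma=\{1,\ldots,r\}$ to two letters. Put $N=r+4$ and encode $a\in\Sigma$ by the *block*
$$\hat a=LL\,R^{a}\,L\,R^{r+1-a}$$
of length $N$. In a concatenation of blocks, $LL$ occurs exactly at the beginnings of the blocks.

Call a factor of such a concatenation *admissible*. An admissible word of length at least $2N$ has a unique decomposition
$$u\,\hat a_1\cdots\hat a_n\,v,\qquad n\ge1,\tag{3}$$
where $u$ is a proper suffix of a block and $v$ is a proper prefix of a block, both possibly empty. A word longer than $3N$ is admissible as soon as its factors of length $3N$ are. Indeed, consecutive such factors overlap in a whole block, so their decompositions agree.

Let $J$ be a homogeneous ideal of $T_\Sigma$ contained in degrees at least $2$. Consider a monomial $w\in T_{\ge 2N}$ with pattern (3). Let $w'$ and $w''$ be its initial and final segments with patterns $u$ and $v$. Let $y_i$ be the variable in the first position of the $i$-th block. Call the other positions of the complete blocks *dummy*, and let $z\in F[X]$ be the commutative product of the variables in them. Put
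$$\rho_{u,v}(w)=w'\otimes w''\otimes z\otimes a_1(y_1)\cdots a_n(y_n)\ \in\ T\otimes T\otimes F[X]\otimes(T_\Sigma/J),$$
and let $\rho_{u,v}$ vanish on all other monomials. Define $\hat J\subseteq T_{\ge2N}$ as the intersection of the kernels of the $\rho_{u,v}$.

**Lemma 2.** *The space $\hat J$ is an ideal of $T$. If $J$ is rational, then so is $\hat J$, and its defining maps can be computed. The ideal $\hat J$ is boundedly generated if and only if $J$ is.*

*Proof.* The space $\hat J$ is spanned by the inadmissible monomials of degree at least $2N$, and by elements $f\in\ker\rho_{u,v}$ all of whose monomials have the same pair $(u,v)$. Multiples of inadmissible monomials are inadmissible.

Multiply such an $f$ on the right by a generator $b(x)$. If $vb$ is not a prefix of a block, all monomials become inadmissible. If $vb$ is a proper prefix, the second tensor factor is multiplied by $b(x)$. If $vb$ is a block, its variables are absorbed into the third and fourth factors by multiplication, which is well defined because $J$ is an ideal. In the last two cases the new image is a linear function of $\rho_{u,v}(f)=0$. Left multiplication is treated in the same way. Thus $\hat J$ is an ideal.

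Suppose $J$ is rational. For each defining map $\theta$ and each pair $(u,v)$, use the following automaton on words of length at least $2N$. It reads $u$, giving each position its own new colour. At the start of each block it guesses $a$ and makes a transition of $\theta$ for the letter $a$. It then checks that the block is $\hat a$, giving all dummy positions a single new colour. Finally it reads $v$, again with distinct new colours. These maps have the same common kernel as the $\rho_{u,v}$. For each pattern of length less than $2N$, add the map which accepts only that pattern and gives its positions distinct colours. The common kernel of all these maps is $\hat J$.

Let $\hat0$ be the ideal corresponding to $J=0$. It is spanned, in degrees at least $2N$, by the inadmissible monomials and by differences of monomials obtained from one another by permuting the variables in dummy positions. Transpositions of consecutive dummy positions generate these permutations. Hence $\hat0$ is generated in degree at most $3N$.

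For homogeneous $f\in T_\Sigma$, let $\hat f$ be obtained by replacing letters by blocks and filling the dummy positions with a sequence of variables, the same for all monomials. When $\deg f\geq 2$, we have $\hat f\in\hat J$ if and only if $f\in J$. Moreover,
$$\hat J=\hat0+\operatorname{span}\{\,w'\hat fw'':\ f\in J\text{ homogeneous},\ \deg w',\deg w''<N\,\}.\tag{4}$$
Encoding respects multiplication by monomials. So (4) shows that $\hat J$ is boundedly generated if $J$ is.

Conversely, suppose $\hat J$ is generated in degree at most $Nn$. Let $J'$ be generated by the elements of $J$ of degree at most $n$. By (4), the ideal $\widehat{J'}$ contains the generators of $\hat J$. Hence $\widehat{J'}=\hat J$, and so $J'=J$. $\square$

## 4. Linear equations and identities

Consider the following conditions on a count $c$, where $\xi\ne\eta$:
$$c_\xi=r\quad(r\ge0),\qquad c_\xi=rc_\eta\quad(r\ge1),\qquad c_\xi\le rc_\eta\quad(r\ge1).\tag{5}$$
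Each condition defines a projection of $S$ which fixes the $S_c$ satisfying it and kills the others. Let $\mathcal O$ be the $F_0$-algebra of operators on $S$ generated by these projections, the recolourings, and the $D_\xi$. All its elements preserve the degree in each variable of $X$. We will turn any system of linear equations over $\mathcal O$ into a pair of algebras.

Let $v_1,\ldots,v_l$, $l\ge0$, be nonempty words in the alphabet $\Lambda$, some of them declared *repeatable*. Consider the words
$$v_1^{k_1}\cdots v_l^{k_l},\tag{6}$$
where $k_i\ge1$ is arbitrary for repeatable $v_i$ and $k_i=1$ otherwise. The set of their counts is called a *cell* if:

* the counts of the repeatable $v_i$ are linearly independent over $\mathbb Q$;
* the distance between consecutive occurrences of the same colour is bounded over all words (6).

**Lemma 3.** *For each condition (5) one can partition $\mathbb N^\Lambda$ into finitely many cells, on each of which the condition is identically true or identically false.*

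*Proof.* For the first condition use the words $\xi^i$, separately for each $i\le r$, and the words $\xi^r\xi^k$ with $k\ge1$.

For the other two conditions, note that each pair $(c_\xi,c_\eta)$ is the count of exactly one of the words
$$\xi^i(\xi^r\eta)^j\quad(i,j\ge0),\qquad\qquad \xi^i(\xi^r\eta)^j\eta^k\quad(0\le i<r,\ j\ge0,\ k\ge1).$$
The first family covers $c_\xi\ge rc_\eta$, with equality exactly when $i=0$. The second, taken separately for each $i$, covers $c_\xi<rc_\eta$.

In all cases append an arbitrary power of each remaining colour. Then split the families according to which of the variable exponents are zero. Both requirements on a cell hold for each resulting family. $\square$

**Lemma 4.** *Given a $k\times k$ matrix $\Omega$ over $\mathcal O$, acting on $S^k$, one can construct finite-dimensional algebras $A$ and $B$, both satisfying $(x_1x_2)(x_3x_4)=0$, and a positive integer $N$ such that:*

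1. *$B$ is finitely based and $Id(B)\subseteq Id(A)$.*
2. *$A$ is finitely based if and only if the degrees of the elements of $\ker\Omega$ are bounded.*
3. *If $Id(A)$ and $Id(B)$ differ in degree $n$, then $\ker\Omega$ is nonzero in some degree $j$ with $0\le n-N(j+2)\le2N$.*
4. *If $\ker\Omega$ has a nonzero multilinear element of degree $j$, then $c_n(A)<c_n(B)$ for $n=N(j+2)+2$.*

*Proof.* We first remove the projections from the system $\Omega q=0$. Introduce a new unknown for the result of each application of a generator of $\mathcal O$. For a cell $C$ put $S_C=\bigoplus_{c\in C}S_c$.

Consider an equation $q''=\pi q'$, where $\pi$ is one of the projections. Take the partition of Lemma 3 and introduce an unknown $q_C\in S_C$ for each of its cells. Replace the equation by $q'=\sum q_C$ and $q''=\sum'q_C$, where the second sum is over the cells satisfying the condition. Finally, split each unknown which still ranges over all of $S$ into its components for some partition into cells. We obtain a finite system
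$$\sum_j\psi_{ij}q_j=0,\qquad q_j\in S_{C_j},\tag{7}$$
in which each $\psi_{ij}$ is a linear combination of recolourings and operators $D_\xi$. The new unknowns are determined by the old ones. So the solution space of (7) is isomorphic to $\ker\Omega$, with all multidegrees preserved.

*The alphabet.* For each $j$ take the words $v_1,\ldots,v_l$ defining $C_j$. Put into $\Sigma$ a separate letter for every position of every $v_i$, carrying the colour of that position. Write $\tilde v_i$ for the resulting copy of $v_i$. Add letters $s_j$ and $t_j$. All the $s_j$ carry one new colour, and all the $t_j$ carry another. Different indices $j$ use disjoint sets of letters.

Call the words $s_j\tilde v_1^{k_1}\cdots\tilde v_l^{k_l}t_j$, with exponents as in (6), *full*. Call their factors *legal*. Legal words are exactly the paths in a directed graph on $\Sigma$, whose cycles are the repeatable words $\tilde v_i$.

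For a monomial $w\in T_\Sigma$, let $\chi(w)$ be the commutative monomial obtained by replacing each letter by its colour. For $a,b\in\Sigma$, put $\chi_{a,b}(w)=\chi(w)$ if the pattern of $w$ is legal, begins with $a$ and ends with $b$. Otherwise put $\chi_{a,b}(w)=0$. These maps are rational, and so is the map taking the constant term. Let $J_0$ be the intersection of all their kernels.

*The ideal $J_0$.* A path from $a$ to $b$ consists of the shortest such path together with some additional turns around the cycles it meets. By linear independence, the count of its colours determines the numbers of turns. Thus a legal word is determined by its first letter, its last letter and its count. It follows that $J_0$ is spanned by:

* the monomials with illegal patterns;
* the differences of monomials with the same legal pattern which are obtained from one another by permuting variables among positions of equal colour.

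This is an ideal contained in degrees at least $2$. Elements of the first kind are multiples of illegal monomials of degree $2$. For the second kind it suffices to transpose the variables at consecutive occurrences of one colour, and these occurrences are a bounded distance apart. Hence $J_0$ is boundedly generated.

*The ideal $J$.* Let $W\subseteq T_\Sigma/J_0$ be spanned by the monomials with full patterns, and let $V$ be the span of $X$. The maps $\chi_{s_j,t_j}$ give an isomorphism
$$W\cong V\otimes V\otimes\bigoplus_jS_{C_j},$$
where the two factors $V$ record the first and last variables. No letter can precede $s_j$ or follow $t_j$ in a legal word. So $W$ is annihilated on both sides by all generators.

Define $J$ like $J_0$, but replace the maps $\chi_{s_j,t_j}$ by the rational maps $\sum_j\psi_{ij}\chi_{s_j,t_j}$, one for each equation (7). The recolourings here fix the two new colours. Then $J\supseteq J_0$, the quotient $J/J_0$ lies in $W$, and
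$$J/J_0\cong V\otimes V\otimes\ker\Omega.\tag{8}$$
Every subspace between $J_0$ and $J$ is an ideal. In particular, $J$ is a rational ideal. If $J$ is generated in degree at most $n$, then $J=J_0+J_{\le n}$, because the right side is an ideal. Thus $J$ is boundedly generated exactly when the space (8) has bounded degree.

Put $A=A(\hat J)$ and $B=A(\hat J_0)$, and let $N$ be the block length. Assertions 1 and 2 follow from Lemmas 1 and 2. Assertion 3 follows from (2), (4) and (8).

For assertion 4, formula (8) gives a multilinear $f\in J\setminus J_0$ of degree $j+2$. Choose distinct new variables for the dummy positions, and two more, $x$ and $y$. Then $(xy)\hat f$ is a multilinear identity of $A$ which fails in $B$. $\square$

## 5. Undecidability

Recursively enumerable sets are given by programs which enumerate them.

**Lemma 5.** *Given a recursively enumerable set $E\subseteq\mathbb N$, one can construct a set of colours and a square matrix $\Omega$ over $\mathcal O$ with the following properties. If $E$ is empty, then $\ker\Omega=0$. Otherwise $\ker\Omega$ contains a nonzero multilinear element. The degrees in $\ker\Omega$ are bounded if and only if $E$ is finite.*

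*Proof.* **Characteristic zero.** Apply the single-fold representation theorem to the set of pairs $(e,k_0)$ such that program number $e$ enumerates $k_0$. Substituting the number of a program for $E$ gives an exponential polynomial $P(k_0,\ldots,k_m)$ whose zeros in $\mathbb N^{m+1}$ are in bijection with $E$.

Take colours $\xi_0,\ldots,\xi_m$. Let $G_i$ be the recolouring which multiplies $\xi_i$ by $2$ and fixes the other colours. In $P$, replace $k_i$ by $D_{\xi_i}$ and $2^{k_i}$ by $G_i$. The resulting operator $\Omega_P$ acts on $S_c$ as the scalar $P(c)$. Hence $\ker\Omega_P=\bigoplus_{P(c)=0}S_c$, as required.

**Characteristic $p>0$.** We use register machines [18]. An instruction either adds $1$ to a register, or tests a register and subtracts $1$ if it is nonzero. It also names the next instruction, which may depend on the test.

Take a program which, started with $n$ in register $0$ and zero elsewhere, halts exactly when $n\in E$. We arrange that it begins by emptying register $0$ into two other registers, and that it restores $n$ in register $0$ before halting. After each of its instructions insert one which adds $1$ to a new register, the *clock*. Number the registers $0,\ldots,m$, with the clock last, and call the result the *main program*. For $n\in E$, let $\tau(n)$ be the final value of the clock. Then $\tau(n)\ge n$, and no register exceeds $\tau(n)$ during the computation.

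Let the halting state lead to an *erasing program*. This empties registers $1,\ldots,m$ in turn and then returns to the start of the main program.

Use colours $\xi_i,\eta_i$ for $0\le i\le m$, and one more colour $\zeta$. The value $j$ in register $i$ will be represented by $c_{\xi_i}=p^j$, and $\eta_i$ will serve as a reserve. Let $U_i^+\in\mathcal O$ perform the following three operations in order:

* the recolouring $\eta_i\mapsto\eta_i+\zeta$;
* the projection onto $c_\zeta=pc_{\xi_i}$;
* the simultaneous recolouring $\xi_i\mapsto\eta_i$, $\zeta\mapsto\xi_i$.

Define $U_i^-$ in the same way, using the projection onto $c_{\xi_i}=pc_\zeta$. If $c_\zeta=0$, then $U_i^\pm S_c\subseteq S_{c'}$, where
$$c'_{\xi_i}=p^{\pm1}c_{\xi_i},\qquad c'_{\xi_i}+c'_{\eta_i}=c_{\xi_i}+c_{\eta_i},$$
and the other entries are unchanged. If no such $c'\in\mathbb N^\Lambda$ exists, then $U_i^\pm S_c=0$. In particular, $U_i^-S_c=0$ when $c_{\xi_i}=1$.

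Take one copy of $S$ for each state $s$ of the combined program. We define an operator $\Psi$ on their direct sum. On each copy it first projects onto the counts with $c_\zeta=0$ and all $c_{\xi_i}\ne0$. It then treats the resulting element $q$ as follows.

* If $s$ adds $1$ to register $i$, it sends $U_i^+q$ to the next state.
* If $s$ tests register $i$, it sends the part of $q$ with $c_{\xi_i}=1$ to the state prescribed for zero, and $U_i^-q$ to the state prescribed for a nonzero value.
* If $s$ is the halting state, it sends the part of $q$ with $c_{\eta_i}\le2c_{\xi_m}$ for all $i$ to the start of the erasing program.

Put $\Omega=1-\Psi$. Each component $(s,S_c)$ is either killed by $\Psi$ or mapped into a single component $(s',S_{c'})$. This defines a partial map $\phi$ on the pairs $(s,c)$.

Suppose $q=\Psi q\ne0$. Let $Y$ be the finite set of pairs $(s,c)$ at which $q$ has a nonzero component. Then $Y\subseteq\phi(Y)$, so $\phi$ permutes $Y$. Thus every element of $Y$ lies on a cycle of $\phi$.

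A cycle cannot stay in the main program, because the clock count grows there. It cannot stay in the erasing program, where each step decreases some $c_{\xi_i}$ or passes to the next register. So it enters the main program from the erasing program. At that moment $c_{\xi_i}=1$ for all $i\ge1$.

Next, $c_{\xi_0}$ is divided by $p$ until it equals $1$. Since the cycle continues, its initial value must be $p^n$ for some $n$. The cycle therefore follows the computation on input $n$ and reaches the halting state. Hence $n\in E$. At the halting state $c_{\xi_i}\le p^{\tau(n)}$ and $c_{\eta_i}\le2p^{\tau(n)}$ for all $i$. The degree $|c|$ is constant along the cycle, so it is at most $3(m+1)p^{\tau(n)}$. This proves that $\ker\Omega$ is zero when $E$ is empty, and has bounded degree when $E$ is finite.

Conversely, let $n\in E$ and put $b=1+p+\cdots+p^{\tau(n)}$. Follow the computation on input $n$, and then the erasing program, representing the value $j$ in register $i$ by
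$$c_{\xi_i}=p^j,\qquad c_{\eta_i}=b-p^j,$$
with $c_\zeta=0$. This gives a closed sequence of pairs $(s,c)$. The test at the halting state is passed, since $b\le2p^{\tau(n)}$.

Let $\sigma_c$ be the sum of all monomials of $S_c$ which are multilinear in $x_1,\ldots,x_{(m+1)b}$. Consider a step which changes register $i$ from $j$ to $j\pm1$. The first two operations in $U_i^\pm$ send $\sigma_c$ to the analogous sum for the intermediate count. The third merges the colour $\xi_i$ into $\eta_i$. Each resulting monomial arises once for every choice of the $p^j$ factors of colour $\eta_i$ which formerly had colour $\xi_i$. Hence
$$U_i^\pm\sigma_c=\binom{b-p^{j\pm1}}{p^j}\sigma_{c'}=\sigma_{c'}.$$
The last equality is Lucas' theorem, since the $j$-th base-$p$ digit of $b-p^{j\pm1}$ is $1$.

So the sum of the $\sigma_c$ around the cycle, each placed in the copy of $S$ for its state, is fixed by $\Psi$. It is a nonzero multilinear element of $\ker\Omega$ of degree $(m+1)b>n$. In particular, the degrees in $\ker\Omega$ are unbounded when $E$ is infinite. $\square$

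**Theorem 1.** *Let $F$ be an infinite field. There is an algorithm which assigns to each recursively enumerable set $E$ two finite-dimensional $F$-algebras $A_E$ and $B_E$, with structure constants in the prime field and satisfying $(x_1x_2)(x_3x_4)=0$, such that:*

1. *$A_E$ is finitely based if and only if $E$ is finite;*
2. *$B_E$ is finitely based and $Id(B_E)\subseteq Id(A_E)$;*
3. *if $E$ is empty, then $Id(A_E)=Id(B_E)$, and otherwise $c_n(A_E)<c_n(B_E)$ for some $n$.*

*In characteristic zero the dimensions of these algebras are bounded by an absolute constant.*

*Proof.* Apply Lemma 4 to the matrix of Lemma 5. In characteristic zero the program number affects only the coefficients of $P$. So the number of colours, and the number and sizes of the matrices describing the rational ideals, are bounded independently of $E$. $\square$

**Corollary 1.** *Over an infinite field, consider finite-dimensional algebras given by structure constants in the prime field. The problem of deciding whether such an algebra is finitely based is $\Sigma_2$-complete. The problems of deciding whether two of them have the same identities, and whether they have the same codimension sequence, are $\Pi_1$-complete. In particular, all three problems are undecidable.*

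*Proof.* Finiteness of a recursively enumerable set is $\Sigma_2$-complete, and emptiness is $\Pi_1$-complete [20]. Theorem 1 gives the reductions.

For the upper bounds, the identities of degree $n$ in $n$ variables can be computed by linear algebra using generic elements. So can the consequences in degree $n$ of the identities of degree at most $D$. The finite basis property says that for some $D$ these two spaces agree for all $n$. Each of the other two properties says that a decidable condition holds for all $n$. $\square$

**Corollary 2.** *No algorithm produces a finite basis of identities for every finite-dimensional algebra which has one. In particular, the degree of such a basis has no computable bound in terms of the multiplication table.*

*Proof.* Given a Turing machine, let $E$ be $\{0\}$ if it halts and empty otherwise. In both cases $A_E$ is finitely based. From a basis of its identities we could check whether they all hold in $B_E$, and so decide whether the machine halts. $\square$

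**Corollary 3.** *In characteristic zero there is a finite-dimensional algebra whose codimension sequence satisfies no nontrivial linear recurrence with polynomial coefficients.*

*Proof.* Apply Lemma 4 to $\Omega_P$ with $P=k_0-2^{k_1}$. The sequence $c_n(B)-c_n(A)$ has infinitely many nonzero terms and arbitrarily long runs of zeros. Hence it satisfies no such recurrence. Sequences which do satisfy one form a vector space, so one of $A$, $B$ is as required. $\square$

## 6. Exponents of central polynomials

In this section $\operatorname{char}F=0$. The centre of $A$ consists of the elements which commute and associate with all elements. Let $Id^z(A)$ be the space of polynomials all of whose values are central, and put
$$\delta_n(A)=\dim\frac{P_n\cap Id^z(A)}{P_n\cap Id(A)}.$$
The limit of $\sqrt[n]{\delta_n(A)}$, when it exists, is the *proper central exponent* of $A$. We write $\binom jk$ for the multinomial coefficient of a vector $k$ with $|k|=j$.

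**Lemma 6.** *Let $Z$ be the set of zeros in positive integers of an exponential polynomial $P(k_1,\ldots,k_m)$. There is a finite-dimensional algebra $A$ such that, for $n\ge4$,*
$$\delta_n(A)=2n(n-1)(n-2)\sum_{j\le n-4}\binom{n-3}{j}z_j,\qquad z_j=\sum_{k\in Z,\ |k|=j}\binom jk.\tag{9}$$

*Proof.* Split each word in $L,R$ into *runs*, that is, maximal segments of equal letters. Let $J\subseteq T$ be spanned by:

* the differences of monomials obtained from one another by permuting variables within runs;
* the monomials with more than $m+2$ runs;
* the monomials with $m+2$ runs, of lengths $k_0,\ldots,k_{m+1}$, for which $(k_1,\ldots,k_m)\in Z$ and $k_{m+1}\ge2$.

This space is an ideal. To see that it is rational, take one map for each first letter and each number of runs up to $m+2$, giving the successive runs the colours $\xi_0,\xi_1,\ldots$ For $m+2$ runs use separate maps for $k_{m+1}=1$ and for $k_{m+1}\ge2$, and compose the latter with $\Omega_P$. Together with the constant term, these maps have common kernel $J$. Put $A=A(J)$.

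Let $f$ be a multilinear central polynomial of degree at least $2$, and let $y$ be a new variable. Then $fR(y)-fL(y)$ is an identity. Since $J$ is homogeneous with respect to patterns, $fR(y)$ and $fL(y)$ are both identities. Conversely, if both are identities, then $f$ is central. By (2), $\delta_n(A)$ is therefore $n(n-1)$ times the dimension of the space of multilinear elements of $T/J$ of degree $n-2$ which are killed on the right by all generators.

This space can be computed one pattern at a time. Repeating the last letter of the pattern, with a new variable, is injective on the corresponding part of $T/J$, except when there are $m+2$ runs with $(k_1,\ldots,k_m)\in Z$ and $k_{m+1}=1$. In that case all generators act as zero.

It remains to count the classes of multilinear monomials with these patterns. There are two choices of the first letter and $n-2$ choices of the last variable. The remaining $n-3$ variables are distributed among runs of lengths $k_0\ge1,k_1,\ldots,k_m$. This gives (9). $\square$

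**Theorem 2.** *Let $\operatorname{char}F=0$ and let $\gamma>2$ be a real number.*

1. *If $\gamma$ is the limit of an increasing computable sequence of rationals, then $\gamma$ is the proper central exponent of a finite-dimensional algebra.*
2. *There is a finite-dimensional algebra $A$ with $\limsup\sqrt[n]{\delta_n(A)}=\gamma$ if and only if $\gamma$ is the upper limit of a computable sequence of rationals.*
3. *There is a finite-dimensional algebra $A$ with $\liminf\sqrt[n]{\delta_n(A)}=3/\sqrt[3]4$ and $\limsup\sqrt[n]{\delta_n(A)}=2$.*

*Proof.* The condition in assertion 2 is necessary. The structure constants of $A$ generate a finitely generated extension of $\mathbb Q$, which is a computable field. So $\delta_n(A)$ is a computable sequence.

For a vector $a$ of $l$ positive integers put, as in [24],
$$\Phi(a)=\prod_i\left(\frac{a_i}{|a|}\right)^{-a_i/|a|}.$$
We use the standard estimate
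$$(|a|+1)^{-l}\,\Phi(a)^{|a|}\le\binom{|a|}{a}\le\Phi(a)^{|a|}.\tag{10}$$

Put $\beta=\gamma-1$ and fix an integer $l>\beta$. The values of $\Phi$ are dense in $[1,l]$. Under the hypothesis of assertion 1 or 2, we can therefore compute a sequence of vectors $a^{(t)}$, $t\ge1$, with $\limsup\Phi(a^{(t)})=\beta$. In case 1 we can also require $\Phi(a^{(t)})<\beta$ for all $t$.

Let $Q(t,a,u)=0$ be a single-fold representation of the set of pairs $(t,a^{(t)})$. Let $Z$ be the set of positive integer solutions $k=(y,t,a,u,h)$ of
$$Q(t,a,u)=0,\qquad y_i=a_i\,(t+|a|+|u|+h)^2\quad(1\le i\le l).$$
In case 2 add the equation $h=1$. Taking a sum of squares turns this system into one equation, so Lemma 6 applies.

Let $k\in Z$ and $j=|k|$. The coordinates other than $y$ have sum at most $\sqrt j$, and $\Phi(y)=\Phi(a)$. Hence (10) gives
$$\binom jk=\Phi(a)^je^{o(j)},$$
uniformly in $k$. There are only polynomially many $k$ with $|k|=j$. In case 1 all the values $\Phi(a)$ are less than $\beta$, and in case 2 each $t$ contributes exactly one point of $Z$. In both cases $\limsup\sqrt[j]{z_j}\le\beta$. By (9) and the binomial theorem, $\limsup\sqrt[n]{\delta_n(A)}\le1+\beta$.

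For the lower bounds, suppose that $z_j\ge b^je^{o(j)}$ along some sequence of indices $j$, and choose $n$ with $j/n\to b/(1+b)$. Then (10) gives
$$\binom{n-3}jz_j\ge(1+b)^ne^{o(n)}.\tag{11}$$
In case 2, apply this with $b=\beta$ along a subsequence on which $\Phi(a^{(t)})\to\beta$. This proves assertion 2.

In case 1, fix $t$ and let $h=1,2,\ldots$ The ratios of consecutive resulting values of $j$ tend to $1$. So (11) can be used for all large $n$, with $b=\Phi(a^{(t)})$. Thus $\liminf\sqrt[n]{\delta_n(A)}\ge1+\Phi(a^{(t)})$ for every $t$, which proves assertion 1.

For assertion 3 take $P=k_1-2^{k_2}$. Then $z_j$ is nonzero exactly for the indices $j_i=2^i+i$, $i\ge1$, and $z_{j_i}=e^{o(j_i)}$. By (9) and (10),
$$\sqrt[n]{\delta_n(A)}=\max_{j_i\le n-4}\Phi(j_i,\,n-j_i)+o(1).$$
This maximum is at most $2$, with equality for $n=2j_i$ and large $i$. Since $j_{i+1}/j_i\to2$, for every $n$ some ratio $j_i/n$ lies within $o(1)$ of the interval $[1/3,2/3]$. So the maximum is at least $\Phi(1,2)-o(1)=3/\sqrt[3]4-o(1)$. Along $n=3j_i$ it tends to $3/\sqrt[3]4$. $\square$

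**Corollary 4.** *The numbers $e$ and $\pi$ are proper central exponents of finite-dimensional algebras over $\mathbb Q$. So is the non-computable number $2+\sum_{n\in E}2^{-n}$, for any recursively enumerable non-recursive set $E$.* $\square$
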